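\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Sharp angle of the weighted calculus]{The sharp angle of the weighted functional calculus for symmetric Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e^{-tA}$ be a symmetric Markov semigroup, and let $w$ be a weight with $e^{-tA}w\cdot e^{-tA}w^{-1}\le Q$ for all $t$. Domelevo, Kriegler and Petermichl proved, under technical assumptions, that $A$ has a bounded $H^\infty$ calculus on $L^2(w)$ of every angle larger than $\pi/2$. We remove these assumptions and find the optimal angle. It equals $\arcsin\big(\frac12\sqrt{1-Q^{-1/2}}\,\big)$, so it stays below $\pi/6$ however large $Q$ is. The proof adapts the Bellman function $(xy)^\alpha$ and the freezing of the weight that Nazarov and Volberg used for dyadic shifts.
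\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $T_t=e^{-tA}$ be a symmetric Markov semigroup on $(X,\mu)$, and put $\Sigma_\theta=\{\zeta\ne0:|\arg\zeta|<\theta\}$. Carbonaro and Dragi\v{c}evi\'c \cite{CD} established the following multiplier theorem.

\begin{thm}
\label{unw}
If $1<p<\infty$ and $\theta>\arcsin|1-2/p|$, then $m(A)$ is bounded on $L^p(\mu)$ for every bounded holomorphic function $m$ on $\Sigma_\theta$.
\end{thm}

The point of this statement is the angle. Stein \cite{St} had obtained it with $\pi/2$, and Cowling \cite{Co} with $\pi|1/2-1/p|$. The Ornstein--Uhlenbeck semigroup shows that the angle of Theorem \ref{unw} cannot be lowered.

An abstract space has no balls, so in the weighted theory the averages have to come from the semigroup itself:
\begin{equation}
\label{char0}
[w]:=\sup_{t>0}\|T_tw\cdot T_t(w^{-1})\|_{L^\infty(\mu)} .
\end{equation}
For the Laplacian this is the heat $A_2$ characteristic of Petermichl and Volberg \cite{PV}. Domelevo, Kriegler and Petermichl \cite{DKP} proved the weighted counterpart of Stein's result.

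\begin{thm}
\label{dkp}
Assume that $\mu$ is finite, or that the semigroup satisfies one of the other technical conditions of \cite{DKP}. If $[w]<\infty$ and $\theta>\pi/2$, then the norm of $m(A)$ on $L^2(w\,d\mu)$ is at most $C_\theta[w]\big(|m(0)|+\sup_{\Sigma_\theta}|m|\big)$.
\end{thm}

By the angle problem we mean the question of what should replace $\pi/2$ here. In \cite{DKP} angles below $\pi/2$, depending on the weight, are reached for some semigroups, and an example is given in which there is no H\"ormander calculus. With Gaussian kernel bounds on a doubling space every positive angle works, see \cite{DSY}, but the constants then depend on the geometry. As far as we know, the optimal angle for general semigroups has remained undetermined. We determine it for every value of $[w]$ in Theorem \ref{main} below.

The proof of Theorem \ref{dkp} follows one Bellman function, depending on the test functions and on the weights, along the flow in real time. We treat the weight separately, as Nazarov and Volberg \cite{NV} did for a dyadic shift of complexity $n$. Their argument has two ingredients. 1) The oscillation of the weight is paid for by the concavity of $(xy)^\alpha$, $\alpha<1/2$, evaluated at the averages of $w$ and $w^{-1}$. No doubling of $w$ is needed. 2) Across $n$ generations the weight is treated as frozen. Each generation may cost a factor $1+O(1/n)$, so the total cost is bounded.

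Here the generations are $n$ equal steps of a time interval $[0,\tau]$, and both ingredients have to be modified. We go to the endpoint $\alpha=1/2$, where the concavity gives a Hardy inequality with an exact constant. And the frozen weight is a geometric mean over the generations, which replaces the stopping time of \cite{NV}.

Several other ideas are borrowed. The square root of a product of two positive solutions is the supersolution construction of Hardy weights from \cite{DFP}, and from \cite{KPP} for graphs. Estimating a semigroup after conjugation by a weight is the method of Davies \cite{Da}. Obtaining a sector of analyticity from an inequality for two points is familiar from \cite{LP} and \cite{CD}. The passage from the sector to the calculus is McIntosh's \cite{Mc}.

\section{Semigroups and weights of characteristic $Q$}
\label{setting}

Let $\mu$ be a $\sigma$-finite measure on a standard Borel space $X$. Let $A\ge0$ be self-adjoint on $L^2(\mu)$, and put $T_z=e^{-zA}$ for $\re z\ge0$. We assume only that the semigroup is sub-Markov: $0\le f\le1$ implies $0\le T_tf\le1$. It is Markov if also $T_t1=1$.

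We use the following standard facts. The operator $T_t$ is given by a sub-probability kernel $p_t(x,dy)$, and so it acts on all non-negative functions. The measure $\mu(dx)p_t(x,dy)$ is symmetric. The $T_t$ form a strongly continuous contraction semigroup on $L^1(\mu)$.

We send the missing mass $1-T_t1(x)$ to an extra absorbing point $\partial$, and write
$$
\E^t_xg:=T_tg(x)+g(\partial)\,(1-T_t1(x))
$$
for the expectation with respect to the resulting probability measure. Functions from $L^2(\mu)$ are set equal to $0$ at $\partial$. A weight is a measurable function $0<w<\infty$, set equal to $1$ at $\partial$. We put $\sigma=w^{-1}$ and $\|f\|_w^2=\int|f|^2w\,d\mu$. The symbols $\|\cdot\|_2$ and $(\cdot,\cdot)$ refer to $L^2(\mu)$.

\medskip

\noindent{\bf Definition.} Let $u_t(x)=\E_x^tw$ and $v_t(x)=\E_x^t\sigma$. The characteristic of $w$ is $[w]=\sup_{t>0}\|u_tv_t\|_\infty$.

\medskip

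For a Markov semigroup this is \eqref{char0}. We always have $u_tv_t\ge1$, $u_{t+h}(x)=\E_x^hu_t$ and $v_{t+h}(x)=\E_x^hv_t$.

If $m$ is bounded and holomorphic on $\Sigma_\theta$, we give it any value at $0$ and let $\|m\|_\theta$ be the supremum of $|m|$ over $\Sigma_\theta\cup\{0\}$. The operator $m(A)$ is defined by the spectral theorem. For $Q\ge1$ put
$$
\theta_Q:=\arcsin\Big(\tfrac12\sqrt{1-Q^{-1/2}}\Big)\in[0,\pi/6).
$$

\begin{thm}
\label{main}
1) Let $[w]\le Q$ and $\theta_Q<\theta<\pi$. Then
\begin{equation}
\label{calc}
\|m(A)f\|_w\le C(Q,\theta)\,\|m\|_\theta\,\|f\|_w,\qquad f\in L^2(\mu)\cap L^2(w\,d\mu).
\end{equation}
The constant depends on nothing but $Q$ and $\theta$. For fixed $\theta>\pi/6$ it is at most polynomial in $Q$.

2) For every $Q>1$ there are a symmetric Markov semigroup and a weight with $[w]\le Q$ such that, for every $0<\theta<\theta_Q$, inequality \eqref{calc} fails with any constant.
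\end{thm}

Thus $\pi/6$ is the smallest angle that serves all semigroups and all weights of finite characteristic. We do not decide the case $\theta=\theta_Q$, and we do not treat $L^p(w\,d\mu)$ for $p\ne2$. For $\theta>\pi/2$ our constant is not linear in $Q$, as that of Theorem \ref{dkp} is.

\medskip

\noindent{\bf Remark.} Taking $m(\lambda)=e^{-z\lambda}$, we see that whenever $[w]<\infty$ the semigroup is bounded and analytic on $L^2(w\,d\mu)$ in the sector $|\arg z|\le\pi/3$. Analyticity and weak continuity at $0$ pass from $L^2(\mu)$ by density. By de Simon's theorem \cite{dS}, the generator of a bounded analytic semigroup on a Hilbert space has maximal $L^r$-regularity for $1<r<\infty$. So this holds for $A$ on $L^2(w\,d\mu)$, with no further assumption on the weight or the semigroup.

\section{The core of the proof: a reduction to a Hardy inequality for a frozen weight}
\label{core}

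It is enough to prove \eqref{calc} for weights satisfying
\begin{equation}
\label{N}
N^{-1}\le w\le N,
\end{equation}
with a constant independent of $N$. Indeed, $u_t(x)v_t(x)$ is the mean of $\cosh(\log w(y)-\log w(y'))$, where $y$ and $y'$ are independent and distributed according to $\E_x^t$. Hence the cut-off $w_N=\max(N^{-1},\min(w,N))$ satisfies $[w_N]\le[w]$; for classical weights this was observed in \cite{RVV}. Since $w_N\le1+w$, we can let $N\to\infty$ in \eqref{calc} by dominated convergence on the right and Fatou's lemma on the left. In Sections \ref{core} and \ref{calculus} we assume \eqref{N} and $[w]\le Q$.

Real times are easy. By the Cauchy--Schwarz inequality, $|T_sf|^2\le v_s\,T_s(|f|^2w)$ and $|T_sf|^2\le T_s|f|^2$. Integrating, we get
\begin{equation}
\label{half}
\|T_sf\|_{1/v_s}\le\|f\|_w,\qquad \|T_sf\|_w\le\|f\|_{u_s}.
\end{equation}
As $T_t=T_{t/2}T_{t/2}$ and $u_s\le Q/v_s$, this gives
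\begin{equation}
\label{real}
\|T_tf\|_w\le Q^{1/2}\|f\|_w .
\end{equation}

For complex times we fix a parameter $0\le c<1$ and put
$$
\Lambda=\frac{\sqrt Q}{\sqrt Q-c},\qquad \beta=\log\frac{\sqrt Q-c}{1-c}.
$$
The main step is the following.

\begin{lm}
\label{frozen}
For every $\tau>0$ there is a weight $\rho$, $N^{-1}\le\rho\le N$, such that for all $f\in L^2(\mu)$

1) $\|T_\tau f\|_\rho\le Q^{3/4}\|f\|_w$ and $\|T_\tau f\|_w\le Q^{3/4}\|f\|_\rho$;

2) $\|T_zf\|_\rho\le e^{\beta\re z/\tau}\|f\|_\rho$ whenever $2\sqrt\Lambda\,\cos(\arg z)\ge1$.
\end{lm}

The proof occupies most of this section. Take an integer $n\ge1$ and put
$$
h=\tau/n,\qquad P=T_h,\qquad \pi(dx,dy)=\mu(dx)p_h(x,dy).
$$
Until the end of the proof we write $u_k,v_k$ for $u_{kh},v_{kh}$, and $\E_x$ for $\E^h_x$. Define $r_k$ and $\ell_k$ by
$$
u_k=r_ke^{\ell_k},\qquad v_k=r_ke^{-\ell_k}.
$$
So $r_k=(u_kv_k)^{1/2}$ is the Bellman function, and $1\le r_k\le\sqrt Q$, $r_0=1$, $|\ell_k|\le\log N$. The frozen weight at level $n$ is
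$$
\rho_n=e^{L},\qquad L=\frac1n\sum_{k=0}^{n-1}\frac{\ell_k+\ell_{k+1}}2 .
$$

Property 1) holds for $\rho_n$. Indeed, $e^{\ell_k}\le Q^{1/2}/v_k$, so \eqref{half} and \eqref{real} give, for $0\le k\le n$,
$$
\int|T_\tau f|^2e^{\ell_k}d\mu\le Q^{1/2}\|T_{\tau-kh}f\|_w^2\le Q^{3/2}\|f\|_w^2 .
$$
By convexity of the exponential, $\rho_n$ is at most a convex combination of the $e^{\ell_k}$. This proves the first inequality of 1). Interchanging $w$ and $\sigma$ turns $\rho_n$ into $1/\rho_n$, so the second inequality follows from the first by duality.

For property 2) we need two functions of a real variable:
$$
F(s)=1+\Lambda(\cosh s-1),\qquad K(s)=\big(1+4\Lambda\sinh^2(s/2)\big)^{1/2}.
$$

\medskip

\noindent{\bf Sublemma.} {\it a) $F(s)F(s')\ge K\big(\frac{s-s'}2\big)^2$.

b) $K$ is convex.

c) If $2\sqrt\Lambda\cos\vf\ge1$, then $|\cosh(s/2-i\vf)|\le K(s)\cos\vf$.}

\begin{proof}
Since $\cosh$ is even and convex,
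$$
F(s)F(s')\ge1+\Lambda(\cosh s+\cosh s'-2)\ge1+2\Lambda\Big(\cosh\frac{s-s'}2-1\Big),
$$
which is a). The function $K$ is a convex increasing function of the convex function $|\sinh(s/2)|$, which gives b). For c) use $|\cosh(s/2-i\vf)|^2=\cos^2\vf+\sinh^2(s/2)$.
\end{proof}

\begin{lm}
\label{hardy}
Let $V_n=(1-c)^{-2}\sum_{k=0}^{n-1}(r_{k+1}-r_k)^2$. For every non-negative $g\in L^2(\mu)$,
\begin{equation}
\label{H}
\iint g(x)g(y)\,K\big(L(y)-L(x)\big)\,d\pi\le\int g^2\Big(1+\frac{\beta+V_n}n\Big)d\mu .
\end{equation}
\end{lm}

\noindent{\bf Remark.} For orientation only, let $A=-\Delta$. Subtract $(Pg,g)$ from both sides, divide by $h$ and let $n\to\infty$. Formally \eqref{H} becomes the Hardy inequality $\Lambda\int g^2|\nabla\log\rho|^2\le\int|\nabla g|^2+\beta\tau^{-1}\int g^2$.

\begin{proof}
The concavity of $(xy)^{1/2}$ can be written as an identity:
$$
\E_x\big[r_k\cosh(\ell_k-\ell_{k+1}(x))\big]
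=\tfrac12\big(u_{k+1}e^{-\ell_{k+1}}+v_{k+1}e^{\ell_{k+1}}\big)(x)=r_{k+1}(x).
$$
Put $b_k=r_k-c>0$. From $r_k\le\sqrt Q$ we get $r_k\ge\Lambda b_k$. Therefore, for every real $s$,
$$
r_k\cosh s-c=b_k+r_k(\cosh s-1)\ge b_kF(s).
$$
We subtract $c$ from the identity and drop the non-negative contribution of $\partial$. With $F_{xy}:=F(\ell_k(y)-\ell_{k+1}(x))$ we obtain
\begin{equation}
\label{super}
\int b_k(y)F_{xy}\,p_h(x,dy)\le b_{k+1}(x).
\end{equation}

Let $d_k(x,y)=\frac12(\ell_k+\ell_{k+1})(y)-\frac12(\ell_k+\ell_{k+1})(x)$. Part a) of the Sublemma says that $K(d_k)^2\le F_{xy}F_{yx}$. Hence
$$
g(x)g(y)K(d_k)\le\frac12\,g(x)^2\,\frac{b_k(y)}{b_k(x)}F_{xy}+\frac12\,g(y)^2\,\frac{b_k(x)}{b_k(y)}F_{yx}.
$$
By the symmetry of $\pi$ and by \eqref{super},
$$
\iint g(x)g(y)K(d_k)\,d\pi\le\int g^2\,\frac{b_{k+1}}{b_k}\,d\mu .
$$

Now we average over $k=0,\dots,n-1$. The mean of the $d_k$ is $L(y)-L(x)$, so on the left we use the convexity of $K$. On the right we use the inequality $t\le1+\log t+(t-1)^2/t$, which is $\log(1/t)\le1/t-1$ rearranged. Since $b_k\ge b_0=1-c$ and $b_n\le\sqrt Q-c$, it gives
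$$
\sum_{k=0}^{n-1}\frac{b_{k+1}}{b_k}\le n+\log\frac{b_n}{b_0}+\sum_{k=0}^{n-1}\frac{(b_{k+1}-b_k)^2}{b_kb_{k+1}}\le n+\beta+V_n .
$$
This proves \eqref{H}.
\end{proof}

Next we rotate the time. Let $2\sqrt\Lambda\cos\vf\ge1$ and $f\in L^2(\mu)$. Put $g=\rho_n^{1/2}f$ and $d=L(y)-L(x)$. Then
$$
(Pf,\rho_nf)=\iint e^{-d/2}\,g(y)\overline{g(x)}\,d\pi .
$$
Multiply this by $e^{i\vf}$ and add the complex conjugate, in which we interchange $x$ and $y$. We get
$$
\re\,e^{i\vf}(Pf,\rho_nf)=\iint\cosh(d/2-i\vf)\,g(y)\overline{g(x)}\,d\pi
\le\cos\vf\iint|g(x)||g(y)|K(d)\,d\pi,
$$
by part c) of the Sublemma. Since $nh=\tau$ and $\rho_n\le N$, Lemma \ref{hardy} yields
\begin{equation}
\label{disc}
\re\,e^{i\vf}\Big(\frac{f-T_hf}h,\rho_nf\Big)\ge-\frac{\cos\vf}\tau\Big(\beta\|f\|_{\rho_n}^2+N\int|f|^2V_n\,d\mu\Big).
\end{equation}

The last term has to disappear as $n\to\infty$. For finite $\mu$ this follows from the spectral theorem. In general a localization is needed.

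\begin{lm}
\label{qv}
Let $f\in D(A)\cap L^\infty$ and $a\in L^\infty$. Then, with $P=T_{\tau/n}$,
$$
S_n(a):=\Big(\sum_{k=0}^{n-1}\big\|f\cdot(P^{k+1}a-P^ka)\big\|_2^2\Big)^{1/2}\longrightarrow0\qquad(n\to\infty).
$$
\end{lm}

\begin{proof}
Assume $|a|\le1$. Let $E$ be a set of finite measure and $E'=X\setminus E$. For $a\one_E\in L^2(\mu)$ the spectral theorem gives
$$
S_n(a\one_E)^2\le\|f\|_\infty^2\,\big(\tanh(hA/2)\,a\one_E,\,a\one_E\big)\longrightarrow0 .
$$
As $S_n$ is a seminorm, it remains to make $S_n(a\one_{E'})$ small, uniformly in $n$, by the choice of $E$. Put
$$
\eta=\sup_{0\le s\le2\tau}\int_{E'}T_s|f|^2\,d\mu .
$$
The set $\{T_s|f|^2:0\le s\le2\tau\}$ is compact in $L^1(\mu)$. So $\eta$ is as small as we wish if $E$ is large.

Let $a_k=P^k(a\one_{E'})$, $y_k=fa_k$ and $e_k=y_{k+1}-Py_k$. Then
$$
y_k=P^ky_0+\sum_{i<k}P^{k-1-i}e_i,\qquad y_{k+1}-y_k=e_k-(I-P)y_k .
$$
For $0\le t\le1$ the sequence $\{(1-t)t^k\}_{k\ge0}$ has norm at most $1$ both in $\ell^1$ and in $\ell^2$. Since $0\le P\le I$, the spectral theorem and Young's inequality give
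\begin{equation}
\label{mr}
S_n(a\one_{E'})\le\|y_0\|_2+2\Big(\sum_{k=0}^{n-1}\|e_k\|_2^2\Big)^{1/2}.
\end{equation}
Here $\|y_0\|_2^2\le\eta$. Further, $e_k(x)=\int(f(x)-f(y))\,a_k(y)\,p_h(x,dy)$. Therefore $|e_k|^2\le\Gamma\cdot P^{k+1}\one_{E'}$, where
$$
\Gamma(x):=\int|f(x)-f(y)|^2p_h(x,dy),\qquad \Gamma\le(P-I)|f|^2+2\re\big(\bar f\,(I-P)f\big).
$$
Let $\Psi=\sum_{k=1}^nP^k\one_{E'}$, so that $0\le\Psi\le n$. By symmetry and telescoping,
$$
\int\Psi\,(P-I)|f|^2d\mu=\int|f|^2(P^{n+1}-P)\one_{E'}\,d\mu\le\eta .
$$
Also $\|\Psi f\|_2^2\le n\int\Psi|f|^2d\mu\le n^2\eta$ and $\|(I-P)f\|_2\le h\|Af\|_2$. Altogether
$$
\sum_{k=0}^{n-1}\|e_k\|_2^2\le\int\Gamma\Psi\,d\mu\le\eta+2\tau\|Af\|_2\,\eta^{1/2}.
$$
With \eqref{mr} this proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{frozen}]
The function $(xy)^{1/2}$ is Lipschitz on $[N^{-1},N]^2$, and $u_k-1=P^k(w-1)$, $v_k-1=P^k(\sigma-1)$. So Lemma \ref{qv} shows that $\int|f|^2V_n\,d\mu\to0$ for $f\in D(A)\cap L^\infty$.

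Choose a subsequence along which $\rho_n$ converges weak$^*$ in $L^\infty$ to some $\rho$. Then $N^{-1}\le\rho\le N$. The squares of the inequalities in 1) are linear in $\rho_n$, so they hold for $\rho$. For $f\in D(A)\cap L^\infty$ the functions $h^{-1}(f-T_hf)\bar f$ converge to $(Af)\bar f$ in $L^1(\mu)$. Hence \eqref{disc} becomes
\begin{equation}
\label{accr}
\re\,e^{i\vf}(Af,\rho f)\ge-\frac{\beta\cos\vf}\tau\,\|f\|_\rho^2 .
\end{equation}
The space $D(A)\cap L^\infty$ is dense in $L^2(\mu)$ and invariant under all $T_t$, $t>0$. So it is a core for $A$, and \eqref{accr} holds on $D(A)$. For any $f\in L^2(\mu)$ and $t>0$, apply \eqref{accr} to $T_{te^{i\vf}}f$:
$$
\frac d{dt}\|T_{te^{i\vf}}f\|_\rho^2\le\frac{2\beta\cos\vf}\tau\,\|T_{te^{i\vf}}f\|_\rho^2 .
$$
Integrating, we get 2).
\end{proof}

Now we return to the original weight.

\begin{lm}
\label{sector}
Let $0<\vf<\pi/2-\theta_Q$. Then $\|T_zf\|_w\le C(Q,\vf)\|f\|_w$ for $|\arg z|\le\vf$. For fixed $\vf<\pi/3$ the constant is at most polynomial in $Q$.
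\end{lm}

\begin{proof}
Define $\vf_c\in(0,\pi/2)$ by
$$
\cos\vf_c=\frac1{2\sqrt\Lambda}=\frac12\sqrt{1-cQ^{-1/2}} .
$$
As $c\to1$, $\vf_c$ tends to $\pi/2-\theta_Q$. Fix $c$ with $\vf_c>\vf$. Then fix $\eps>0$ so small that $|\arg(z-2\eps|z|)|\le\vf_c$ whenever $|\arg z|\le\vf$. Given such a $z\ne0$, apply Lemma \ref{frozen} with $\tau=\eps|z|$ to the product
$$
T_z=T_\tau\,T_{z-2\tau}\,T_\tau .
$$
The factor on the right takes $L^2(w\,d\mu)$ to $L^2(\rho\,d\mu)$, the middle one acts on $L^2(\rho\,d\mu)$, and the one on the left takes us back. We obtain $\|T_zf\|_w\le Q^{3/2}e^{\beta/\eps}\|f\|_w$.

If $\vf<\pi/3$, take $c=0$. Then $\vf_0=\pi/3$, the number $\eps$ depends only on $\vf$, and $e^\beta=Q^{1/2}$.
\end{proof}

\section{From the sector to the calculus}
\label{calculus}

What is still missing is a square function estimate. The next lemma is the semigroup form of the weighted bound for the martingale square function. Its proof is in the tradition of \cite{HTV}, and we include it because the semigroup may have jumps.

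\begin{lm}
\label{sq}
Let $\psi(\lambda)=e^{-\lambda}-e^{-2\lambda}$. Then
$$
\int_0^\infty\|\psi(tA)f\|_w^2\,\frac{dt}t\le18\,Q^2\|f\|_w^2 .
$$
\end{lm}

\begin{proof}
For $f\in\mathbb C$ and $u,v>0$ with $uv\ge1$, put $D=2v-1/u\ge v$ and
$$
\cB(f,u,v)=u|f|^2+8Q^2\,\frac{|f|^2}D .
$$
Let $(f,u,v)$ be a random point of this domain, with $f$ square integrable and $u,v\in[N^{-1},N]$. Suppose its mean $(f_*,u_*,v_*)$ satisfies $u_*v_*\le Q$. We claim that
\begin{equation}
\label{conv}
\E\,\cB(f,u,v)-\cB(f_*,u_*,v_*)\ge\tfrac12\,\E\,u|f-f_*|^2 .
\end{equation}
Put $\gamma=\E(1/u)-1/u_*\ge0$, so that $\E\,(u-u_*)^2/u=u_*^2\gamma$. For the first term of $\cB$,
\begin{align*}
\E\,u|f|^2-u_*|f_*|^2&=\E\,u|f-f_*|^2+2\re\big(\bar f_*\,\E(u-u_*)(f-f_*)\big)\\
&\ge\tfrac12\,\E\,u|f-f_*|^2-2|f_*|^2u_*^2\gamma .
\end{align*}
For the second term note that $\E D=D_*-\gamma$, where $D_*=2v_*-1/u_*\le2Q/u_*$. By the Cauchy--Schwarz inequality,
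$$
\E\,\frac{|f|^2}D\ge\frac{|f_*|^2}{D_*-\gamma}\ge\frac{|f_*|^2}{D_*}+\frac{|f_*|^2u_*^2\gamma}{4Q^2}.
$$
Multiplying this by $8Q^2$ and adding the previous estimate, we get \eqref{conv}.

Now take times $0=t_0<t_1<\dots<t_J$. Put $f_k=T_{t_k}f$, $\cB_k=\cB(f_k,u_{t_k},v_{t_k})$, and, for fixed $k$, $h=t_{k+1}-t_k$. Note that $\cB_k(\partial)=0$. Inequality \eqref{conv} for the expectation $\E_y^h$ gives
$$
T_h\cB_k(y)-\cB_{k+1}(y)\ge\frac12\int u_{t_k}(x)|f_k(x)-f_{k+1}(y)|^2\,p_h(y,dx).
$$
Integrate in $y$, use the symmetry, and add the inequality $\int\cB_k(1-T_h1)\,d\mu\ge\int u_{t_k}|f_k|^2(1-T_h1)\,d\mu$. We obtain
$$
\int(\cB_k-\cB_{k+1})\,d\mu\ge\frac12\int u_{t_k}(x)\,\E_x^h|f_k(x)-f_{k+1}|^2\,d\mu(x)
\ge\frac12\,\|f_k-T_hf_{k+1}\|_{u_{t_k}}^2 .
$$
Since $T_{t_k}(f_k-T_hf_{k+1})=T_{2t_k}f-T_{2t_{k+1}}f$, the second inequality of \eqref{half} and telescoping give
$$
\sum_k\|T_{2t_k}f-T_{2t_{k+1}}f\|_w^2\le2\int\cB_0\,d\mu=2(1+8Q^2)\|f\|_w^2 .
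$$
Taking $t_1,t_2,\dots$ in geometric progression with ratio $2$, we conclude that $\sum_{j\in\mathbb Z}\|\psi(2^jtA)f\|_w^2\le18Q^2\|f\|_w^2$ for every $t>0$. Integrate this over $1\le t\le2$ against $dt/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1)]
Choose $\vartheta$ with $\theta_Q<\vartheta<\min(\theta,\pi/2)$, and then $\vf$ with $\pi/2-\vartheta<\vf<\pi/2-\theta_Q$. If $\arg\zeta=\pm\vartheta$, then $\re(e^{\pm i\vf}\zeta)=|\zeta|\cos(\vf+\vartheta)<0$ and
$$
(A-\zeta)^{-1}=e^{\pm i\vf}\int_0^\infty\exp(te^{\pm i\vf}\zeta)\,T_{te^{\pm i\vf}}\,dt .
$$
By Lemma \ref{sector} the norm of this operator on $L^2(w\,d\mu)$ is at most $C/|\zeta|$. Put $\psi_t(\lambda)=\psi(t\lambda)$. Cauchy's formula
$$
(m\psi_t)(A)=\frac1{2\pi i}\int_{\partial\Sigma_\vartheta}m(\zeta)\psi(t\zeta)\,(\zeta-A)^{-1}d\zeta
$$
shows that $(m\psi_t)(A)$ has norm at most $C\|m\|_\theta$ on $L^2(w\,d\mu)$, uniformly in $t$.

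Let $\Pi$ be the projection onto the kernel of $A$, and let $c_0=\int_0^\infty\psi(t)^3\,dt/t>0$. By the spectral theorem,
$$
(m(A)f,g)=m(0)(\Pi f,g)+\frac1{c_0}\int_0^\infty\big((m\psi_t)(A)\,\psi_t(A)f,\ \psi_t(A)g\big)\,\frac{dt}t .
$$
Since $\Pi$ is the strong limit of $T_t$ as $t\to\infty$, the first term is controlled by \eqref{real}. For the integral we use the Cauchy--Schwarz inequality and Lemma \ref{sq}, once for $w$ and once for $\sigma$. Thus $|(m(A)f,g)|\le C(Q,\theta)\|m\|_\theta\|f\|_w\|g\|_\sigma$, which is \eqref{calc}.

If $\theta>\pi/6$, we can choose $\vartheta>\pi/6$ and $\vf<\pi/3$ independently of $Q$. Then all the constants are polynomial in $Q$.
\end{proof}

\section{Why the angle cannot be lowered}
\label{example}

We prove part 2) of Theorem \ref{main}. The example is a Brownian particle that moves only while an independent transient clock is in the state $0$.

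Fix $Q>1$ and an integer $M\ge2$. Let $Y$ be the Markov chain on $\{0,1,2,\dots\}$ that jumps from $j$ to $j+1$ at rate $1$, and from $j+1$ to $j$ at rate $1/M$. It is symmetric with respect to the measure $\nu_M(\{j\})=M^j$. Let $-G_M$ be its generator, and let $\Pi_0$ be multiplication by $\one_{\{j=0\}}$. On $X_M=\R\times\{0,1,2,\dots\}$ with the measure $dx\otimes\nu_M$ consider
$$
A_M=-\partial_x^2\,\Pi_0+G_M .
$$
Both summands are non-negative and self-adjoint, and $G_M$ is bounded. The semigroup $e^{-tA_M}$ is the symmetric Markov semigroup of the process $(x+W(\Theta_t),Y_t)$. Here $W$ is a Brownian motion with generator $\partial_x^2$, independent of $Y$, and $\Theta_t$ is the time that $Y$ spends at $0$ up to the moment $t$.

After leaving $0$ the chain returns there with probability $1/M$. So, if it starts at $0$, the total time $\Theta_\infty$ is exponential with rate $1-1/M$. For other starting points $\Theta_\infty$ is stochastically smaller. Put
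$$
\kappa^2=1-Q^{-1/2},\qquad \kappa_M^2=(1-1/M)\,\kappa^2,\qquad w_M(x,j)=e^{\kappa_Mx},
$$
with $\kappa,\kappa_M>0$. Then
$$
e^{-tA_M}w_M^{\pm1}=w_M^{\pm1}\,\E\,e^{\kappa_M^2\Theta_t}\le\frac{w_M^{\pm1}}{1-\kappa^2}=Q^{1/2}\,w_M^{\pm1}.
$$
Hence $[w_M]\le Q$. Let $X$ be the disjoint union of the $X_M$, let $A$ be the direct sum of the $A_M$, and let $w=w_M$ on $X_M$. Then $[w]\le Q$.

Suppose that \eqref{calc} holds with some $0<\theta<\theta_Q$ and some constant $C$. Put $\vf=\pi/2-\theta$ and $z=te^{i\vf}$, $t>0$. As $|e^{-z\lambda}|\le1$ on $\Sigma_\theta$, we get
\begin{equation}
\label{unif}
\|e^{-zA_M}(f\otimes\one_{\{0\}})\|_{w_M}\le C\,\|f\otimes\one_{\{0\}}\|_{w_M}
\end{equation}
for all $M$, all $t$ and all $f\in C_c^\infty(\R)$.

Identify $L^2(\nu_M)$ with $\ell^2$ by $g(j)\mapsto M^{j/2}g(j)$. This map commutes with $\Pi_0$ and with multiplication by $w_M$. It turns $G_M$ into
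$$
I+M^{-1}(I-\Pi_0)-M^{-1/2}(S+S^*),
$$
where $S$ is the shift. This operator differs from $I$ by at most $3M^{-1/2}$ in norm. By Duhamel's formula, $e^{-zA_M}(f\otimes\one_{\{0\}})$ converges in $L^2(\R;\ell^2)$ to $(e^{-z}e^{z\partial_x^2}f)\otimes\one_{\{0\}}$ as $M\to\infty$. Passing to an almost everywhere convergent subsequence and applying Fatou's lemma in \eqref{unif}, we find
$$
e^{-t\cos\vf}\,\|e^{\kappa x/2}e^{z\partial_x^2}f\|_{L^2(\R)}\le C\,\|e^{\kappa x/2}f\|_{L^2(\R)},\qquad f\in C_c^\infty(\R).
$$
The operator $e^{\kappa x/2}e^{z\partial_x^2}e^{-\kappa x/2}$ is the Fourier multiplier with symbol $e^{-z(\xi+i\kappa/2)^2}$. The modulus of the symbol is largest at $\xi=\frac\kappa2\tan\vf$, where it equals $\exp\big(t\kappa^2/(4\cos\vf)\big)$. Consequently
$$
\exp\Big(t\Big(\frac{\kappa^2}{4\cos\vf}-\cos\vf\Big)\Big)\le C\qquad\text{for all }t>0 .
$$
This forces $\cos\vf\ge\kappa/2$, that is, $\sin\theta\ge\sin\theta_Q$. We have reached a contradiction, and Theorem \ref{main} is proved. \qed

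\end{document}
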